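\documentclass{nic-series}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}

\begin{document}

\title{Simulating Universal Quantum Computers with Doubly Logarithmic Memory per Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstracts}
We show that the full output state of any quantum circuit with $G$ gates can be
computed to error $\epsilon$ with $\Oh(\log\log(G/\epsilon))$ bits of memory per
amplitude and a polynomial overhead in time. Previous methods with polynomial
overhead need a number of bits of order $\log G$. The saving comes from making
the rounding exactly reversible. We also decompose an arbitrary $N$-qubit
circuit into products of a Pauli string on $k$ qubits and a circuit on $N-k$
qubits. The total weight of the decomposition is independent of the number $S$
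of entangling gates across the cut, and the mean circuit size grows as
$S^{2k+15}$. Any fixed number of qubits can therefore be cut off at polynomial
instead of exponential cost, which answers a question of Marshall, Tura, and
Dunjko. All results are analytical.
\end{abstracts}

\section{Introduction}

A state of $N$ qubits has $2^N$ amplitudes, so the size of the quantum computers
that a supercomputer can simulate is set by the memory spent on each amplitude.
In their benchmarks of the J\"ulich universal quantum computer simulator
(JUQCS), Willsch et al.~\cite{WILL19} used two methods to lower this cost. The
first stores an amplitude in two bytes~\cite{JUQCS}. It allowed them to reach 48
qubits, and it also underlies the more recent simulation of 50
qubits~\cite{JUQCS50}. The second partitions the qubits and expands the $S$
entangling gates that cross the partition into $2^S$ terms. Both methods
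deteriorate for long circuits, the first in accuracy and the second in run time.
In this article, we improve both.

By a universal simulation with error $\epsilon\le1/2$ we mean the computation of
all $2^N$ entries of a vector within Euclidean distance $\epsilon$ of
$C\ket{\mathbf0}$, where $C$ is an arbitrary circuit. The entries are written to
an output stream, from which bit strings can also be sampled on the fly. The
circuit consists of $G\ge\max\{N,4\}$ single-qubit and CZ gates whose entries
are available to any required precision. We call the total memory divided by
$2^N$ the \emph{memory per amplitude}, and the number of arithmetic operations
divided by $2^N$ the \emph{overhead}. Table~\ref{tab} compares the methods in
these terms.

\begin{table}[t]
\begin{center}
{\scriptsize
\begin{tabular}{lll}
\hline\noalign{\vskip 3pt}
method & memory per amplitude & overhead\\
\hline\noalign{\vskip 3pt}
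two-byte encoding~\cite{WILL19,JUQCS50} (no general error bound) & 16 bits & $G$\\
rounding after every gate~\cite{BETE20} & 1 word & $G$\\
decomposing entangling gates~\cite{WILL19} & $2^{-k}$ words & $2^SG$\\
recursive summation~\cite{AARO17} & $2^{-k}\log G$ words & $G^{k+\Oh(1)}$\\
\hline\noalign{\vskip 3pt}
Theorem~\ref{thm1} & $\log\log(G/\epsilon)$ bits & $G^{2+\delta}\epsilon^{-2}\log(1/\epsilon)$\\
Theorem~\ref{thm3} & $2^{-k}\log(k\log(G/\epsilon))$ bits & $(G^k/\epsilon)^{\Oh(1)}$\\
\hline
\end{tabular}
}
\end{center}
\caption{Resources for simulating $G$ gates with error $\epsilon$, up to constant
factors. A word has at least of the order of $\log(G/\epsilon)$ bits, $k\le N/2$
qubits are split off, and $\delta>0$ is any constant. Bookkeeping memory, which
is polynomial for fixed $k$, is not shown.}
\label{tab}
\end{table}

If the state is rounded after every gate, the squared error grows in proportion
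to $G$, and the word length has to grow as $\log G$. Betelu~\cite{BETE20}
estimates that 16 bits support a few hundred error-prone gates on random states
(see also Refs.~\citen{WU19,HUFF24} for other compression schemes). The
recursive algorithm of Aaronson and Chen~\cite{AARO17} halves the memory for
each additional factor of about the circuit depth in time. With polynomial
overhead, it can thus save only a constant factor for deep circuits. We know of
no earlier method that combines polynomial overhead with $o(\log G)$ bits per
amplitude. Our first method reduces this number exponentially, to
$\Oh(\log\log G)$.

Decompositions of entangling gates are also used to run large circuits on small
quantum computers, again at a cost exponential in the number of
cuts~\cite{BRAV16,PENG20}. Marshall, Tura, and Dunjko~\cite{MARS23} proved that
a scheme which modifies the circuit only at the cut gates cannot efficiently
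remove even one qubit. They left open whether an unrestricted scheme can. Our
second method is such a scheme.

\section{Simulating Universal Quantum Computers with Reversible Rounding}
\label{sec2}

The idea is to run a block of gates, add a small multiple of the result to
another vector, and then undo the block together with all of its rounding
errors. Repeating this averages the errors before they are passed on. We use
stochastic rounding~\cite{CONN21}, uncomputation~\cite{BENN73}, and the
factorization of rotations into shears that is familiar from invertible integer
transforms~\cite{CALD98,GEIG04}. As in the construction of Ben-Or and
Cleve~\cite{BENO92}, all levels of the recursion share the same registers.

Let $D=2^N$. The \emph{workspace} consists of two vectors
$x,y\in\mathbb Z[i]^D$ with integer real and imaginary parts. For $a$ real and
$u$ uniform in $[0,1)$, the integer $\lfloor a+u\rfloor$ has mean $a$ and
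differs from $a$ by less than one. We write $[z]_u$ for the result of rounding
all real and imaginary parts of a vector $z$ in this way, with the same seed
$u$. If $z$ does not depend on $y$, the update $y\leftarrow y+[z]_u$ is undone
exactly by subtracting $[z]_u$.

For a block of gates with unitary matrix $U$, we construct a program that
approximates the unitary map
\begin{equation}
T_U(x,y)=(Ux,\,U^\dagger y).
\end{equation}
Consider the three successive shears
\begin{equation}
x\leftarrow x-\tan(\theta/2)\,U^\dagger y,\qquad
y\leftarrow y+\sin\theta\;Ux,\qquad
x\leftarrow x-\tan(\theta/2)\,U^\dagger y .
\label{shears}
\end{equation}
Their product is the unitary $\cos\theta+J\sin\theta$, where
$J(x,y)=(-U^\dagger y,Ux)$ and $J^2=-1$. For $\theta=\pi/(2R)$, repeating
Eq.~(\ref{shears}) $R$ times gives $J$. The final exchange
$(x,y)\leftarrow(y,-x)$ turns $J$ into $T_U$. It remains to implement $3R$
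shears whose coefficients $\eta$ satisfy $|\eta|\le\theta$.

We fix $0<\delta\le1$ and set
\begin{equation}
b=\bigl\lceil(10\lceil\log_2G\rceil)^{4/\delta}\bigr\rceil,\qquad
h=\lceil\log_bG\rceil,\qquad R=16hb .
\label{params}
\end{equation}
We pad the circuit with identities to $b^h\le bG$ gates. A program of level
$\ell=0,\ldots,h$ handles a block of $b^\ell$ consecutive gates. The $D$ indices
are divided into $h$ intervals, called slices, with sizes
$D_j\le\lceil D/h\rceil$ and projectors $\Pi_j$. Each level $\ell\ge1$ owns one
buffer $c_\ell$ that can hold a slice and is initially zero.

At level 0, $U$ is a single gate. A shear is then computed directly, as
$y\leftarrow y+[\eta Ux]_u$ or $x\leftarrow x+[\eta U^\dagger y]_u$.

At level $\ell\ge1$, we have $U=U_b\cdots U_1$ with blocks $U_i$ of level
$\ell-1$. The shear $y\leftarrow y+\eta Ux$ consists of the following
\emph{slice update} for $j=1,\ldots,h$:
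\begin{enumerate}
\item Exchange slice $j$ of $y$ with the empty buffer $c_\ell$.
\item Run the programs for $U_1,\ldots,U_b$ in this order with fresh seeds. Call
this sequence $F$, and call the resulting workspace $(x',y')$.
\item Set $c_\ell\leftarrow c_\ell+[\eta\Pi_jx']_u$ with a fresh seed $u$.
\item Run $F^{-1}$, that is, undo the steps of $F$ in reverse order with the
stored seeds.
\item Exchange $c_\ell$ with slice $j$ of $y$ again.
\end{enumerate}
For the shear $x\leftarrow x+\eta U^\dagger y$, we interchange the roles of $x$
and $y$ and let $F$ run the programs in the order $U_b,\ldots,U_1$. Without
rounding errors, this gives $y'=U_1^\dagger\cdots U_b^\dagger y=U^\dagger y$.

Every elementary step is an exchange or a rounded addition, and hence a bijection
of the memory. By induction, a program of level $\ell$ touches only the workspace
and $c_1,\ldots,c_\ell$, and it returns these buffers to zero. In particular, $F$
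does not read $c_\ell$. Step 4 therefore retraces step 2 exactly, and the only
net effect of a slice update is the addition in step 3. This is the purpose of
the buffer. The rounding errors of $F$ depend on the whole workspace, so they
could not be undone if we added to $y$ directly.

The number $n_\ell$ of elementary steps at level $\ell$ satisfies $n_0=3R+1$ and
\begin{equation}
n_\ell=3Rh\,(2b\,n_{\ell-1}+3)+1\le100h^2b^2\,n_{\ell-1}\le b^{2+\delta/2}n_{\ell-1}.
\end{equation}
Since $b$ and $R$ are polylogarithmic in $G$, the whole program has
\begin{equation}
n_h\le(3R+1)(bG)^{2+\delta/2}=\Oh(G^{2+\delta})
\label{steps}
\end{equation}
steps. The large branching number $b$ is what makes it affordable to repeat the
work for each of the $h$ slices.

\section{Accuracy and Resource Requirements}
\label{sec3}

To control the errors, we use a form of the martingale method of
Pinelis~\cite{PINE94}. We call a random vector $\xi$ \emph{$v$-small} if
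$\E\xi=0$ and
\begin{equation}
\E\cosh\|a+\Phi\xi\|\le e^{\|\Phi\|^2v/2}\cosh\|a\|
\label{small}
\end{equation}
for every linear map $\Phi$ and every vector $a$ in its target space. This notion
has three properties.

(a) If $\E\xi=0$ and always $\|\xi\|^2\le v$, then $\xi$ is $v$-small. Indeed,
put $r=\|\Phi\|\sqrt v$. Then $\|a+\Phi\xi\|^2\le\|a\|^2+r^2+2t$, where
$t=\mathrm{Re}\langle a,\Phi\xi\rangle$ has mean zero and $|t|\le\|a\|r$. The
function $s\mapsto\cosh\sqrt s$ is increasing and convex. The left-hand side of
Eq.~(\ref{small}) is therefore at most
$\frac12\cosh(\|a\|+r)+\frac12\cosh(\|a\|-r)=\cosh\|a\|\cosh r$, and
$\cosh r\le e^{r^2/2}$.

(b) If each $\xi_i$ is $v_i$-small conditioned on all earlier random choices, and
the maps $\Phi_i$ are fixed, then $\sum_i\Phi_i\xi_i$ is
$(\sum_i\|\Phi_i\|^2v_i)$-small. This follows by applying Eq.~(\ref{small}) to
the terms in reverse order.

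(c) If $\xi$ is $v$-small, then $\E\|\xi\|^2\le v$ and
$\Pr(\|\xi\|\ge\tau)\le2e^{-\tau^2/(2v)}$. To see this, take $a=0$ and let $\Phi$
be a scalar $\lambda$. The limit $\lambda\to0$ gives the first bound, and
Markov's inequality with $\lambda=\tau/v$ gives the second.

We now show that, for every fixed input, the error of a program of any level is
$v$-small with the same value
\begin{equation}
v=14RD .
\end{equation}
We prove this for the error at every \emph{checkpoint}, meaning the end of a
slice update or, at level 0, the end of a shear. The error is measured against
the unrounded version of Eq.~(\ref{shears}), applied to the input of the program.

Let $\kappa=1+\theta<1.001$. A shear, its inverse, and its restriction to some of
the slices all have norm at most $\kappa$. Each complete triple of shears is
unitary, and two adjacent shears of a triple equal a unitary times the inverse of
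the third. A product of consecutive shears therefore has norm at most $\kappa^2$.
An error added to the target vector is unaffected by the rest of the current
shear. It thus reaches any later checkpoint through a fixed map of norm at most
$\kappa^3$, and the same bound holds for the input.

At level 0, each shear adds a $2D$-small error by (a). At level $\ell\ge1$,
assume the claim for level $\ell-1$. Because the maps $T_{U_i}$ are unitary, the
error after any number of the programs in $F$ is $bv$-small by (b). A slice
update multiplies the error of $F$ by a map of norm at most $\theta$ and adds a
$2D_j$-small rounding error. Summing over all slices and shears, we find that the
error at a checkpoint is $v'$-small with
\begin{equation}
v'=3R\kappa^6\,(h\theta^2bv+2D)
=\kappa^6\Bigl(\frac{3\pi^2}{64}+\frac37\Bigr)v<v .
\label{fixedpoint}
\end{equation}
This also covers level 0 and completes the induction.

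A \emph{run} executes the program of level $h$ on $x=\mu\ket{\mathbf0}$ and
$y=0$, where $\mu=\lceil\sqrt v\,\rceil$. Its result $\phi=x/\mu$ satisfies
\begin{equation}
\E\phi=C\ket{\mathbf0},\qquad \E\|\phi-C\ket{\mathbf0}\|^2\le1 .
\label{run}
\end{equation}

Next, we bound the stored vectors throughout a run. Steps inside an inverse only
revisit earlier values, so it suffices to consider the others. There are at most
$2n_h$ errors at checkpoints and after programs within a sequence $F$. Each of
them is $bv$-small conditioned on the input of its program or sequence. By (c),
with probability at least $1-p$ none of them exceeds
\begin{equation}
\tau=\sqrt{2bv\ln(4n_h/p)} .
\end{equation}
In this case, if the input of a program has norm at most $\Lambda$, its
checkpoints have norm at most $\kappa^3\Lambda+\tau$. Step 1 cannot increase the
norm of the workspace, so the inputs and outputs of all its subprograms have norm
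at most $\kappa^3\Lambda+2\tau$. A buffer only ever holds a slice of an input or
of a checkpoint. There are $h+1$ levels and $\kappa^{3(h+1)}<2$. Hence the norms
of the workspace and of each buffer never exceed
\begin{equation}
\Lambda_{\max}=2(\mu+4h\tau)=\sqrt D\;\Oh\bigl(h^{3/2}b\sqrt{\ln(4n_h/p)}\bigr).
\label{norm}
\end{equation}
The factor multiplying $\sqrt D$ is only polylogarithmic in $G/p$.

We store each integer $n$ with a sign and an Elias code~\cite{ELIA75}, using at
most $2+2\log_2(1+|n|)$ bits. By concavity of the logarithm, a list of $r$
integers with norm at most $\Lambda$ then occupies at most
\begin{equation}
2r\bigl(1+\log_2(1+\Lambda/\sqrt r)\bigr)
\label{code}
\end{equation}
bits. No assumption on the distribution of the amplitudes is needed. By
Eqs.~(\ref{norm}) and (\ref{code}), the workspace and the $h$ buffers together
take $\Oh((D+h)\log\log(G/p))$ bits.

The variable length of the code causes no difficulty, because every elementary
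step can write its result in index order to a new list. For a two-qubit gate, the
source index needed by a given one of the 16 matrix elements increases
monotonically with the target index. Sixteen read pointers, each passing once
through the source, are therefore sufficient. A step thus takes $\Oh(D)$
operations and at most doubles the memory.

Only the few numbers currently being processed need higher precision. Suppose
that the seeds and the arguments of the roundings are accurate to $2^{-q}$. A
fresh seed is uniform and independent of the number being rounded, so a rounding
differs from the ideal one with probability $\Oh(2^{-q})$. There are at most
$2Dn_h$ roundings. With $q=\Oh(N+\log(G/p))$, the computed run therefore equals
the ideal run with probability at least $1-p$. Reversibility remains exact,
since an inverse step recomputes the same finite-precision function. Storing all
seeds takes $\Oh(n_hq)$ bits.

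Finally, we average $M=\lceil20/\epsilon^2\rceil$ runs. To keep the accumulator
small, we divide the output into $\lceil\log_2M\rceil$ blocks and treat one block
at a time with $M$ new runs. By Eq.~(\ref{code}), the accumulator fits within the
memory bound above. The mean squared errors of the blocks add up to at most
$1/M$, so the total error exceeds $\epsilon$ with probability at most $1/20$.
Choosing $p=1/(40M\lceil\log_2M\rceil)$ bounds the probability of all other
failures by $1/20$. We have proved the following result.

\begin{thm}\label{thm1}
Fix $0<\delta\le1$. Every $N$-qubit circuit with $G$ gates can be universally
simulated with error $\epsilon$ and success probability at least $0.9$, using
\[
\Oh\bigl(2^N\log\log(G/\epsilon)\bigr)+\Oh\bigl(G^{2+\delta}(N+\log(G/\epsilon))\bigr)
\]
bits of memory and $\Oh(2^NG^{2+\delta}\epsilon^{-2}\log(1/\epsilon))$ arithmetic
operations on numbers of $\Oh(N+\log(G/\epsilon))$ bits.
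\end{thm}

The second memory term is negligible unless the circuit is exponentially long.

\section{Memory Reduction by Decomposing Entire Circuits}
\label{sec4}

We now remove $k$ qubits from the circuit, where $1\le k\le N-2$. As in
Ref.~\citen{WILL19}, we write $C$ as a sum of tensor products, but we no longer
expand the gates one at a time. Instead, we halve the circuit
recursively~\cite{AARO17} and multiply matrix blocks by means of commutators,
following Refs.~\citen{ZHAO21,KANG25}. The products in those works are
approximate, and their cost grows as the tolerance shrinks. In a recursion, this
cost would be raised to the power $\log S$. What we need is an exact product
whose cost does not depend on $S$.

We select the $k$ qubits to be removed and any two further qubits, and call these
$k+2$ qubits the index qubits. Let $K=2^{k+2}$, and let $S\ge1$ bound the number
of CZ gates between the index qubits and the rest. A unitary $U$ on all $N$
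qubits has the block form
\begin{equation}
U=\sum_{\alpha,\beta=0}^{K-1}\ket\alpha\bra\beta\otimes U_{\alpha\beta},
\qquad\|U_{\alpha\beta}\|\le1 .
\end{equation}
The two further qubits also serve as a work register with basis
$\ket0,\ldots,\ket3$. We denote by $Z$ and $X$ the Pauli matrices on its low bit,
so that $Z=\mathrm{diag}(1,-1,1,-1)$. For an operator $A$ on the $N-k-2$
non-index qubits and $a\ne a'$, we define
\begin{equation}
H_{aa'}(A)=\ket a\bra{a'}\otimes A+\ket{a'}\bra a\otimes A^\dagger,\qquad
H(A)=H_{01}(A).
\end{equation}
We say that a random circuit $V$ on $N-k$ qubits \emph{represents $A$ with weight
$w$} if
\begin{equation}
w\,\E[V^\dagger ZV]=H(A).
\label{represent}
\end{equation}
Every sample $Y=V^\dagger ZV$ satisfies $Y^2=1$. For any angle $\vartheta$, the
rotation $e^{i\vartheta Y}=V^\dagger e^{i\vartheta Z}V$ costs two uses of $V$ and
acts on an operator $O$ as
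\begin{equation}
e^{i\vartheta Y}Oe^{-i\vartheta Y}=\cos^2\!\vartheta\;O+\sin^2\!\vartheta\;YOY
+i\sin\vartheta\cos\vartheta\,[Y,O].
\label{rotate}
\end{equation}
Replacing $V$ by $XV$ changes the sign of $Y$. With a biased random sign, we can
therefore multiply $A$ by any number in $[-1,1]$. A two-qubit gate on the work
register, applied before $V$, changes $H(A)$ into $H_{aa'}(e^{i\varphi}A)$ for
any $a\ne a'$ and any phase $\varphi$. Consequently, any operator obtained from
$Z$ by signs and by conjugations with circuits is again of the form
$V^\dagger ZV$. We use these operations freely below.

We start with the shortest pieces. The circuit $C$ is a product of at most $S+1$
segments, each consisting of at most one CZ gate across the cut, followed by
gates that do not cross it. A block of such a segment has the form $zW$. Here $z$
is a matrix element of a circuit on the index qubits, so $|z|\le1$, and $W$ is a
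circuit with at most $G$ gates. Let $\widetilde W$ be $W$ controlled by the low
bit of the work register. It takes $\Oh(G)$ gates and no
ancillas~\cite{NIEL10}, and
\begin{equation}
\widetilde W^\dagger X\widetilde W=H_{01}(W)+H_{23}(W).
\end{equation}
Conjugating with $\mathrm{diag}(1,1,1,-1)$ with probability $1/2$ cancels the
second term on average. Since $X$ is conjugate to $Z$, this represents $W$ with
weight 1. Multiplying by $z/2$ represents $zW$ with weight 2.

Next, we form products. Suppose that $A$ and $B$ are represented with weight 2.
We draw independent samples $Y_1$ and $Y_2$ with means $H_{02}(A)/2$ and
$H_{21}(B)/2$, and a uniform sign $s=\pm1$. By Eq.~(\ref{rotate}),
\begin{equation}
\E\bigl[s\,e^{is\pi Y_1/4}\,Y_2\,e^{-is\pi Y_1/4}\bigr]
=\frac i8\,[H_{02}(A),H_{21}(B)]=\frac18H(iAB).
\label{product}
\end{equation}
After a phase correction, this represents $AB$ with weight 8 and uses three of
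the given circuits. Choosing $\nu$ uniformly in
$(U'U)_{\alpha\beta}=\sum_\nu U'_{\alpha\nu}U_{\nu\beta}$, we obtain any block of
a product of two unitaries with weight $8K$.

If we simply iterated this step, the weight would grow exponentially with $S$.
However, a block of a unitary has norm at most one, and this allows us to reset
the weight. Let $V$ represent $A$ with weight $w\ge1$, where $\|A\|\le1$. We show
that $A$ can then be represented with weight 2 by a circuit that uses $V$ or
$V^\dagger$ at most $7w^2$ times on average.

Write $H=H(A)$ and $\mathcal L(O)=i[H,O]$. We first realize $e^{t\mathcal L}$
exactly, with a Poisson sampling scheme like that of Kiumi and
Koczor~\cite{KIUM24}. Let $\mathcal R_\vartheta(O)$ be the mean of
Eq.~(\ref{rotate}). Since $\mathcal R_{\pi/2}(O)=\E[YOY]$ and $\E Y=H/w$, we have
for $0<\vartheta<\pi/2$
\begin{equation}
\mathcal L=w(\cot\vartheta+2\tan\vartheta)\,\mathcal Q-w\cot\vartheta,\qquad
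\mathcal Q=\frac{\mathcal R_\vartheta-\sin^2\!\vartheta\;\mathcal R_{\pi/2}}{1+\sin^2\!\vartheta}.
\end{equation}
The map $\mathcal Q$ is the mean of a single random rotation with a sign. For
$t>0$, we set $\gamma=\ln(6/5)$ and choose $\tan\vartheta=\gamma/(2tw)$. Then
\begin{equation}
e^{t\mathcal L}=e^{\gamma}\sum_{n\ge0}e^{-\lambda}\frac{\lambda^n}{n!}\,\mathcal Q^n,
\qquad\lambda=\frac{2t^2w^2}{\gamma}+\gamma .
\label{poisson}
\end{equation}
In other words, $e^{t\mathcal L}$ is $6/5$ times the mean of a Poisson number of
signed rotations, each built from an independent sample of $V$. Replacing
$\vartheta$ by $-\vartheta$ gives $e^{-t\mathcal L}$. Because $Z$ anticommutes
with $H$, we have $e^{t\mathcal L}(Z)=e^{2itH}Z$, and therefore
\begin{equation}
\tfrac12\bigl(e^{\omega\mathcal L/2}-e^{-\omega\mathcal L/2}\bigr)(Z)=i\sin(\omega H)\,Z .
\label{sine}
\end{equation}

We recover $H$ from these sines by sampling a Fourier series (cf.\
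Ref.~\citen{WANG24}). Define $g(x)=x-\frac13\max\{x-1,0\}^3$ on $[0,2]$, and
extend it by $g(-x)=-g(x)$ and $g(4-x)=g(x)$. This function is twice continuously
differentiable and equals $x$ on $[-1,1]$. Integrating by parts twice gives
\begin{equation}
g(x)=\sum_{j\ \mathrm{odd}}g_j\sin(\omega_jx),\qquad
\omega_j=\frac{j\pi}4,\qquad
g_j=\frac{2(\sin2\omega_j-\sin\omega_j)}{\omega_j^4},
\end{equation}
where $j=1,3,5,\ldots$. The sign of $g_j$ is that of $\sin2\omega_j=\pm1$, so
\begin{equation}
\sum_j|g_j|=g(2)=\frac53,\qquad\sum_j|g_j|\,\omega_j^2=-g''(2)=2 .
\label{sums}
\end{equation}
Since $\|H\|\le1$, we have $g(H)=H$ and hence
\begin{equation}
\sum_jg_j\,i\sin(\omega_jH)\,Z=iHZ=H(-iA).
\end{equation}
We draw $j$ with probability $3|g_j|/5$ and one of the two terms of
Eq.~(\ref{sine}) uniformly. We then sample Eq.~(\ref{poisson}) with
$t=\omega_j/2$, keep all signs, and correct the phase. The result represents $A$
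with weight $(5/3)(6/5)=2$. By Eq.~(\ref{sums}), the mean of $\omega_j^2$ is
$6/5$, so the mean number of rotations is
\begin{equation}
\frac{3w^2}{5\gamma}+\gamma\le\frac72w^2 .
\end{equation}
Each rotation uses $V$ twice, which proves the claim.

We can now carry out the recursion. We pad the number of segments with identities
to $2^r\le2S$. Let $L_\ell$ bound the mean size of a weight-2 representation of
any block of a product of $2^\ell$ consecutive segments. One product step
followed by one reset with $w=8K$ gives
\begin{equation}
L_{\ell+1}\le7(8K)^2\bigl(3L_\ell+\Oh(1)\bigr)\le2^{11}K^2L_\ell ,
\end{equation}
provided that $L_0=\Oh(G)$ is chosen above a suitable constant. Every block
$C_{\alpha\beta}$ is therefore represented with weight 2 and mean size
\begin{equation}
L_r\le L_0\,(2^r)^{2(k+2)+11}=\Oh\bigl(G\,(2S)^{2k+15}\bigr).
\label{size}
\end{equation}

It remains to reassemble $C$. We split the indices as $\alpha=(\alpha_0,a)$ and
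$\beta=(\beta_0,a')$, where $\alpha_0,\beta_0$ belong to the removed qubits and
$a,a'$ to the work register. Then
\begin{equation}
C=\sum_{\alpha,\beta}\ket{\alpha_0}\bra{\beta_0}\otimes
\Bigl(\ket a\bra0\;H(C_{\alpha\beta})\;\ket1\bra{a'}\Bigr).
\end{equation}
On one qubit, each matrix unit is the mean of two Pauli matrices (including the
identity) with phases in $\{\pm1,\pm i\}$. The factors
$\ket{\alpha_0}\bra{\beta_0}$, $\ket a\bra0$, and $\ket1\bra{a'}$ are thus means
of random Pauli strings with such phases. We draw $(\alpha,\beta)$ uniformly,
sample these three strings independently, and insert Eq.~(\ref{represent}). The
total weight is $2K^2$, and we arrive at the following result.

\begin{thm}\label{thm2}
Let $C$ be an $N$-qubit circuit with $G$ gates, and let $k$ and $S$ be as above.
Then, exactly,
\begin{equation}
C=\Gamma\;\E[W_0\otimes W_1],\qquad\Gamma=2^{2k+5},
\label{decomposition}
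\end{equation}
where $W_0$ is a random Pauli string with a phase on the $k$ removed qubits, and
$W_1$ is a random unitary circuit on the other $N-k$ qubits. The circuit $W_1$
uses no ancillas and has $\Oh(G(2S)^{2k+15})$ gates on average. The pair is
sampled by the explicit procedure above, in time polynomial in $2^k$, $G$, and
the size of $W_1$.
\end{thm}

Equation~(\ref{decomposition}) has the form of the decomposition in
Ref.~\citen{WILL19}, and each $W_1$ can be passed to an ordinary simulator.
However, the number of terms that must be evaluated no longer depends on $S$. The
average of $M$ samples has mean squared error at most $\Gamma^2/M$ on any fixed
input state. For the error in operator norm, we use the matrix Hoeffding
inequality~\cite{TROP12}. It states that the average of $M$ independent centered
$D\times D$ matrices of norm at most $\rho$ has norm at least $\epsilon$ with
probability at most $2De^{-M\epsilon^2/(8\rho^2)}$. With $\rho=2\Gamma$, we see
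that $M=\Oh(16^kN/\epsilon^2)$ terms suffice. For $k=1$, this is a decomposition
into polynomially many circuits of polynomial size, found in randomized
polynomial time, as sought in Ref.~\citen{MARS23}. It does not conflict with the
lower bounds proved there, because $W_1$ repeats and reorders parts of $C$.

The construction can also be run on a quantum computer with $N-k$ qubits. For a
Pauli observable $O$, let $V$ represent the block $(C^\dagger OC)_{00}$ with
weight 2. We prepare $(\ket0+\ket1)/\sqrt2$ in the work register and zero
elsewhere, apply $V$, and measure $Z$. By Eq.~(\ref{represent}), the outcome
$\pm1$ has mean $\frac12\bra{\mathbf0}C^\dagger OC\ket{\mathbf0}$. The sampling
overhead is therefore a factor of four, independent of both $k$ and $S$.

\section{Combining Both Methods}

The subcircuits $W_1$ are much longer than $C$, but this hardly matters for the
memory bound of Sec.~\ref{sec3}. We draw a pair $(W_0,W_1)$ and perform one run
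on $W_1$, with result $\phi$. By Eqs.~(\ref{run}) and (\ref{decomposition}), the
vector $\Gamma\,W_0\ket{\mathbf0}\otimes\phi$ has mean $C\ket{\mathbf0}$ and mean
squared norm at most $2\Gamma^2$. Its first factor is a basis state with a phase,
so it needs no further storage.

We average $M=\lceil40\Gamma^2/\epsilon^2\rceil$ such vectors for each of
$2^k\lceil\log_2M\rceil$ output blocks in turn. As before, the error exceeds
$\epsilon$ with probability at most $1/20$. By $S\le G$ and Markov's inequality,
with probability at least $0.99$ no sampled circuit has more than
$G'=(G^k/\epsilon)^{\Oh(1)}$ gates. We pad all circuits to this length and abort
if one is longer. Computing the sampling probabilities to $\Oh(\log G')$ bits and
taking $1/p$ polynomial in $G'$ makes the remaining failure probability smaller
than $0.04$. Each run needs $\Oh(\log\log G')$ bits for each of $2^{N-k}$
amplitudes. This gives our last result.

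\begin{thm}\label{thm3}
For $1\le k\le N-2$, every $N$-qubit circuit with $G$ gates can be universally
simulated with error $\epsilon$ and success probability at least $0.9$ in time
$2^N(G^k/\epsilon)^{\Oh(1)}$, using
\[
\Oh\bigl(2^{N-k}\log(k\log(G/\epsilon))\bigr)+(G^k/\epsilon)^{\Oh(1)}
\]
bits of memory.
\end{thm}

For example, let $G$ be polynomial in $N$ and let $\epsilon$ be constant.
Choosing $k=\log_2\log\log G+\Oh(1)$ brings the memory below two bytes per
amplitude, or below any fixed fraction of a bit, with overhead
$G^{\Oh(\log\log\log G)}$. For deep circuits, the bounds of Ref.~\citen{AARO17}
reach the same memory only with overhead $G^{\Theta(\log\log G)}$.

\section{Conclusion}

We have improved both methods that Ref.~\citen{WILL19} uses against the memory
bottleneck. Reversible rounding gives a universal simulation with a guaranteed
error, $\Oh(\log\log(G/\epsilon))$ bits per amplitude, and an overhead that is
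nearly quadratic in $G$. The decomposition of entire circuits replaces the factor
$2^S$ by a polynomial in $S$ for any fixed number of removed qubits, on digital
and on quantum computers alike.

These improvements are asymptotic. We have not implemented the algorithms, and
with the present constants they would not raise the record of 50
qubits~\cite{JUQCS50}. Their run time is polynomial in $1/\epsilon$, whereas
conventional simulators depend only polylogarithmically on it. Moreover, when $k$
is much larger than $\log\log G$, the algorithm of Aaronson and Chen remains
faster at equal memory.

We have not tried to optimize the exponent $2k+15$, and lowering it is the
natural next step towards practical use. It also remains open whether a constant
number of bits per amplitude suffices for a universal simulation with polynomial
overhead.

\end{document}
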